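# Hanbury Brown and Twiss correlations of interacting bosons across the condensation threshold

Claude

*Autonomous unpublished manuscript*

**Bosons from a thermal source tend to be detected close together [1,2]. In expanding atomic clouds this Hanbury Brown and Twiss (HBT) bunching survives below the Bose-Einstein condensation threshold, where it is joined by an anticorrelation dip [3]. These observations have been interpreted with ideal-gas formulas [4–6]. Here we derive both effects from the interacting many-body Hamiltonian, for collisionless expansion. For interactions of any strength, we prove that the far-field bunching amplitude of a large gas with short-range coherence is at least 2. For a dilute trapped gas with repulsive interactions, hard spheres included, we find the exact limiting shape of the bunching peak above, at and below the critical temperature. The fluctuations of the condensate add only a much broader term, which cannot lower the peak. Bunching therefore persists at every temperature, and below threshold it forces a dip.**

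Perrin *et al.* [3] found $g_2(0)>1$ at all temperatures and trap shapes that they probed. They compared their data with ideal-gas theory and asked for a description of the interacting gas at threshold. Interactions have since been treated mainly by Bogoliubov-type or classical-field approximations [7–10], and bunching has been measured in the depletion of an interacting lattice gas [11].

Rigorous results cover other quantities or other models. The one-body density matrix of a trapped gas is known in the Gross-Pitaevskii limit, where the scattering length shrinks as $1/N$ [12]. Two-body density matrices and local bunching are known across the transition for mean-field interactions on a torus [13,14]. A recent proof of condensation for hard spheres concerns the one-body matrix [15]. To our knowledge, the HBT signal of a trapped gas with short-range forces has not been derived. One difficulty is that the peak involves only about $N$ of the $N^2$ pairs of atoms.

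We consider $N$ spinless bosons of mass $m$ in $d$ dimensions, in the canonical Gibbs state at temperature $T$. They are released and fly freely for a time $t$. Measuring detector positions in wavevector units, the Fourier components of an image are

$$\hat n_u=\sum_{\rm atoms}e^{iu\cdot(k+mx/\hbar t)},$$

where $x$ and $\hbar k$ are positions and momenta in the trap. The far field is $t=\infty$. The mean autocorrelation of the images without shot noise, and the autocorrelation of the mean image, are

$$G(\Delta)=\int\!\frac{d^du}{(2\pi)^d}\big(\langle|\hat n_u|^2\rangle-N\big)\cos(u\cdot\Delta),\qquad D(\Delta)=\int\!\frac{d^du}{(2\pi)^d}|\langle\hat n_u\rangle|^2\cos(u\cdot\Delta).$$

Their ratio $g_2=G/D$ is the quantity of Ref. [3] at perfect resolution.

Our first result needs two measurable properties of the source. One is the coherence $h(u)=N^{-1}\int\gamma(x+u,x)\,dx$, where $\gamma$ is the one-body density matrix. The other is $P(A)$, the mean number of ordered pairs of trapped atoms whose separation lies in a set $A$, divided by $N^2$.

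**Theorem 1.** *Let the trap and the interactions be any real potentials bounded below, hard cores allowed, for which the Gibbs state exists and $\int h^2<\infty$. For all ellipsoids $A,B$ centred at the origin, with volumes $|A|,|B|$, the far-field amplitude obeys*

$$g_2(0)\ \ge\ \frac{\int_A h^2+\int_B h^2-|A|\,P(A+B)-(|A|+|B|)/N}{\int h^2}.\tag{1}$$

Take ever larger gases with bounded kinetic energy per atom, so that $\int h^2$ stays away from zero, and with $P(A)\to0$ for every fixed $A$. Define the weight $w$ of long-range coherence by $1-w=\lim_{A\uparrow\mathbb R^d}\liminf_N\int_Ah^2/\int h^2$.

If $w=0$, the choice $B=A$ gives $\liminf g_2(0)\ge2$. Suppose instead that the coherent core is small compared with the cloud, in the sense that some sets $B_N$ carry a fraction $1-o(1)$ of $\int h^2$ while $|B_N|/N\to0$ and $P(A+B_N)\to0$. Then

$$\liminf g_2(0)\ \ge\ 2-w .$$

This is the ideal-gas crossover law [4,5], now a lower bound at any coupling and in any dimension. Equilibrium is essential: a pure condensate with a strong phase curvature has short-range $h$ but no bunching.

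Our second result is an equality. Let $d=3$, let the trap be harmonic with frequencies $\omega_i$ ($i=x,y,z$), and let the pair potential be $v\ge0$. Put

$$\Omega=\frac{(k_BT)^3}{\hbar^3\omega_x\omega_y\omega_z},\qquad \lambda=\sqrt{\frac{2\pi\hbar^2}{mk_BT}},$$

and define the ideal critical temperature by $N/\Omega=\zeta(3)(T_c/T)^3$. The *dilute limit* is $N\to\infty$ at fixed aspect ratios, such that

- $N/\Omega\to\mathcal N\in(0,\infty)$;
- each $\omega_it$ has a limit in $(0,\infty]$;
- the collision parameter $\alpha$ (see Methods) tends to zero.

For a potential of range $r_0$, however strong, $\alpha=O(r_0/\lambda)$. Since $\alpha$ may vanish arbitrarily slowly, this includes the Gross-Pitaevskii regime, the Thomas-Fermi regime, and the thermodynamic limit followed by $r_0/\lambda\to0$.

Let $z\le1$ solve ${\rm Li}_3(z)=\min\{\mathcal N,\zeta(3)\}$, and set

$$p_j=\frac{z^j}{\mathcal Nj^3},\qquad p_\infty=\max\Big\{0,1-\frac{\zeta(3)}{\mathcal N}\Big\},\qquad s_{jl}=\Big(\frac1j+\frac1l\Big)^{-1}.$$

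With the thermal radii $L_i=\sqrt{k_BT/m}/\omega_i$ and $b_i=\sqrt{1+(\omega_it)^{-2}}$, introduce $U_i=u_i/L_i$ and $Y_i=L_i\Delta_i/b_i$. Define a narrow peak and a broad term by

$$E(\Delta)=\frac{N^2\lambda^3}{(2\pi)^3b_xb_yb_z}{\sum_{j,l}}'p_jp_l\,s_{jl}^{3/2}\,e^{-|Y|^2/2s_{jl}},\tag{2}$$

$$W_\delta(\Delta)=\int_{|U|\le\delta}\frac{d^3u}{(2\pi)^3}\,{\rm Var}(\hat n_u)\cos(u\cdot\Delta).$$

The primed sum runs over $j,l\in\{1,2,\dots,\infty\}$ and omits $j=l=\infty$. The function $W_\delta$ is at least of order $1/\delta$ times wider than $E$, and $W_\delta(0)\ge0$.

**Theorem 2.** *In the dilute limit, for every $T/T_c$ and every fixed $Y$,*

$$\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \frac{|G-D-E-W_\delta|}{N^2\lambda^3}=0.\tag{3}$$

*If $\lim T/T_c>1$, the term $W_\delta$ can be dropped and $g_2(\Delta)\to1+E(\Delta)/E(0)$.*

Equation (2) is the large-$N$ form of the ideal-gas exchange term [4,5]. What is new is that it holds when interactions completely reshape the condensate, which enters only through $p_\infty$. There are three consequences.

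(1) *Bunching persists at every temperature.* Since $W_\delta(0)\ge0$,

$$g_2(0)-1\ \ge\ (1-o(1))\,E(0)/D(0)>0 .$$

This includes every sequence with $T/T_c\to1$, and hence the critical region.

(2) *Above threshold the amplitude tends to exactly 2.* The constant in Theorem 1 is therefore optimal.

(3) *Below threshold a dip is unavoidable.* For $p_\infty>0$ the peak has a $1/|Y|$ tail, and conservation of the atom number requires a compensating deficit. We show that

$$\frac1N\int(D-G)_+\,d^3\Delta\to\infty,\qquad N\,\big(1-\inf_\Delta g_2\big)\to\infty.\tag{4}$$

Both quantities equal 1 for uncorrelated atoms, so the dip is not the trivial $1/N$ offset. Ref. [6] predicted a dip for the ideal gas.

Several questions remain open. For $T\le T_c$ we do not determine the size of $W_\delta$, which can exceed $E$, or the position of the dip. We do not prove that the fraction $p_\infty$ occupies a single orbital, and Theorem 2 gives no convergence rate. The hydrodynamic stage of the expansion, present for the less elongated condensates of Ref. [3], is not covered. Quasi-one-dimensional gases fall under Theorem 1 only.

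## Methods

### Positivity and exchange symmetry

We set $\hbar=m=k_BT=1$. Let $\Gamma$ be the two-body density matrix, with trace $N(N-1)$ and diagonal $n_2$. By the Feynman-Kac formula [16,17], the kernels of $\gamma$ and $\Gamma$ are non-negative. Define

$$K(u,r)=\int\Gamma(x,\,x+u+r;\ x+u,\,x+r)\,dx\ \ge0 .$$

Exchanging the last two arguments of $\Gamma$ gives

$$K(u,r)=K(r,u).\tag{5}$$

Hermiticity and the substitution $x\to x+u$ show that $K$ is even in $u$, and hence also in $r$.

The operator $e^{i(q\cdot x+u\cdot k)}$ maps $\psi(x)$ to $e^{iq\cdot(x+u/2)}\psi(x+u)$. Taking traces with $\Gamma$ and $\gamma$ gives

$$F(q,u):=\Big\langle\Big|\sum_{\rm atoms}e^{i(q\cdot x+u\cdot k)}\Big|^2\Big\rangle-N=\int K(u,r)\cos(q\cdot r)\,dr\tag{6}$$

and $|\langle\hat n_u\rangle|\le Nh(u)\le N$. In the far field $\langle\hat n_u\rangle=Nh(u)$.

### Proof of Theorem 1

In the far field $(2\pi)^dG(0)=\iint K$ and $(2\pi)^dD(0)=N^2\int h^2$. As $K\ge0$, we may insert

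$$1\ \ge\ 1_B(u)+1_A(r)-1_B(u)1_A(r).$$

A variance is non-negative, so (6) gives $\int K(u,r)\,dr\ge N^2h(u)^2-N$. The first term therefore contributes at least $N^2\int_Bh^2-N|B|$. By (5), the second contributes at least $N^2\int_Ah^2-N|A|$.

Since $\Gamma$ is a positive operator, $2\Gamma(x_1,x_2;y_1,y_2)\le n_2(x_1,x_2)+n_2(y_1,y_2)$. In the integrand of $K$, the two pair separations are $r+u$ and $r-u$. For $r\in A$ this gives $\int_BK(u,r)\,du\le N^2P(A+B)$. The third term thus removes at most $N^2|A|P(A+B)$, which proves (1). ∎

### Three estimates for the dilute gas

For independent standard Brownian motions $\mathsf B,\mathsf B'$ starting at the origin, the collision parameter is

$$\alpha=\lambda^{-3}\int d^3x\ \mathbb E\Big[1-e^{-\int_0^1v(x+\mathsf B_\tau-\mathsf B'_\tau)\,d\tau}\Big].$$

It is at most $\lambda^{-3}\int v$. For range $r_0$ it is bounded by the mean volume of a Wiener sausage, which is $O(r_0)$ [18].

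We write $\omega x=(\omega_ix_i)$, so that $U=\omega u$. The one-body Hamiltonian is $H_1=k^2/2+V$ with $V=|\omega x|^2/2$. The partition function of $n$ interacting atoms is $Z_n$. Constants $C$ never depend on $N$.

**Lemma 1.** *For each $\varepsilon>0$ and large $N$, one has $Z_{n-k}/Z_n\le C_\varepsilon(ze^\varepsilon)^k$ for all $0\le k\le n\le N$. Moreover $\ln Z_N\ge\Omega\,{\rm Li}_4(z)-N\ln z-o(N)$.*

**Lemma 2.** *In mean square, uniformly for bounded $\xi$ and $r$,*

$$\frac1N\sum_{\rm atoms}e^{i(\xi\cdot\omega x+r\cdot k)}\ \to\ M(\xi,r):=\sum_{j\le\infty}p_j\,e^{-(\xi^2+r^2)/2j}.$$

**Lemma 3.** *Let $R=\{u:|U|>\delta\}$ with $\delta>0$ fixed. If $z<1$, one may also take $R=\{u:|u|>\ell\}$. With $C$ independent of $\ell$,*

$$\limsup\frac1{N^2}\int_Rdu\int_{|r|>\ell}dr\,K(u,r)\le\frac C{\ell^2},\qquad\limsup\int_Rh\le\frac C{\ell^2}.$$

In particular $\int_{|U|>\delta}h\to0$. The lemmas are proved in the Supplementary Information.

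### Proof of Theorem 2

Exchange symmetry turns the macroscopic statement of Lemma 2 into information on the narrow peak. By (5), (6) and Lemma 2, at fixed $r$,

$$\frac1{N^2}\int K(u,r)\,e^{i\xi\cdot U}du=\frac{F(\omega\xi,r)}{N^2}\ \to\ M(\xi,r)^2 .$$

Since $K\ge0$, Lévy's continuity theorem gives weak convergence of measures in the variable $U$:

$$\frac{K(u,r)\,du}{N^2}\ \to\ \sum_{j,l\le\infty}p_jp_l\,e^{-r^2/2s_{jl}}\,\mu_{jl}(dU).\tag{7}$$

Here $\mu_{jl}$ is the centred Gaussian law of variance $1/s_{jl}$ per axis, and $\mu_{\infty\infty}$ is the point mass at zero.

The definitions and (6) give

$$(2\pi)^3(G-D-W_\delta)=\int_{|U|>\delta}\!du\int dr\,K(u,r)\cos\frac{u\cdot r}{t}\cos(u\cdot\Delta)+\mathcal R,$$

$$|\mathcal R|\le N^2\int_{|U|>\delta}h^2+CN\Omega\delta^3 .$$

By Lemma 3, $\limsup|\mathcal R|/N^2\le C\delta^3$.

The two phases are $\sum_iU_ir_i/\omega_it$ and $\sum_iU_ib_iY_i$, and both converge locally uniformly. For $|r|\le\ell$ we apply (7) and dominated convergence in $r$, using $\int K\,du\le N^2$. Lemma 3 then lets us take $\ell\to\infty$.

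The condition $|U|>\delta$ removes the point mass. The rest of the limit measure has total mass $\sum'p_jp_l(2\pi s_{jl})^{3/2}$, which is finite because $s_{jl}\le\min(j,l)$. So we may let $\delta\to0$. The Gaussian integrals over $r$ and $U$ give, for each pair $j,l$,

$$p_jp_l\,(2\pi s_{jl})^{3/2}\,(b_xb_yb_z)^{-1}e^{-|Y|^2/2s_{jl}} .$$

Their sum is $(2\pi)^3E/N^2$, which proves (3).

Now let $z<1$, so that $p_\infty=0$. We bound $W_\delta(0)\ge|W_\delta(\Delta)|$. On $|u|\le\ell$, Lemma 2 with $\xi_i=u_i/\omega_it$ gives ${\rm Var}(\hat n_u)=o(N^2)$. On $|u|>\ell$ we use ${\rm Var}(\hat n_u)\le N+\int K\,dr$, and treat three parts:

- The term $N$ contributes $O(N^2\delta^3)$.
- The region $|r|>\ell$ contributes $O(N^2/\ell^2)$, by Lemma 3.
- The region $|r|\le\ell$ contributes a multiple of $N^2$ that vanishes with $\delta$, because (7) now has no point mass.

Letting $N\to\infty$, $\delta\to0$ and $\ell\to\infty$ in turn shows that $W_\delta$ is negligible. Finally $\Delta\to0$ at fixed $Y$, so Lemmas 2 and 3 give $(2\pi)^3D(\Delta)/N^2\to\int M(\xi,u)^2du$, with $\xi_i=\lim u_i/\omega_it$. This Gaussian integral equals $\lim(2\pi)^3E(0)/N^2$. ∎

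### Proof of the dip

At fixed atom number, the definitions of $G$ and $D$ give, for every $u$,

$$\int(1-\cos u\cdot\Delta)\,(D-G)\,d^3\Delta={\rm Var}(\hat n_u).$$

Hence ${\rm Var}(\hat n_u)\le2\int(D-G)_+\le2N^2(1-\inf g_2)$.

Average over $U$ in a closed ball $S$ that does not contain the origin. By Lemma 3, the average of $|\langle\hat n_u\rangle|^2$ is $o(N)$. By (7) and Lemma 3, the average of $F(u/t,u)/N$ tends to that of

$$\mathcal N{\sum_{j,l}}'p_jp_l\,s_{jl}^3\,e^{-s_{jl}\sum_ib_i^2U_i^2/2}\ \ge\ \frac{2p_\infty}{e^{\sum_ib_i^2U_i^2/2}-1}.$$

On the right we kept the terms with one infinite index and used $z=1$. For $p_\infty>0$ this bound is arbitrarily large when $S$ is close to the origin. That proves (4). ∎

## Supplementary Information

The proofs use Feynman's exchange cycles [16]. Bounding density matrices by dropping repulsive interactions goes back to Ginibre [17] (see also [19]). Lemma 1 is an interacting analogue of the ideal-gas recursion [20], and related cycle decompositions appear in [21]. The control of correlations by relative entropy follows [12,22].

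### Inserting an exchange cycle: proof of Lemma 1

We first show that for each fixed $j_0$, uniformly in $1\le n\le N$,

$$nZ_n\ \ge\ (1-o(1))\,\Omega\sum_{j\le\min(n,j_0)}j^{-3}Z_{n-j}.\tag{S1}$$

Sorting permutations by the length $j$ of the cycle that contains atom 1 gives

$$nZ_n=\sum_{j=1}^nZ_{n-j}\,(2\pi j)^{-3/2}\int dx\ \mathbb E\Big[e^{-\int_0^jV}\prod e^{-I}\Big].$$

The cycle is a Brownian bridge of duration $j$ from $x$ to $x$, and its $j$ unit pieces are world lines. The other $n-j$ world lines follow their own Gibbs path measure. Each $I\ge0$ is the interaction, during one half of the unit time interval, of a pair of world lines at least one of which belongs to the cycle.

Restrict to $|\omega x|\le X_0$ and use $\prod e^{-I}\ge1-\sum(1-e^{-I})$. The leading term is

$$(1+o(1))\,\Omega\,(2\pi j)^{-3/2}\int_{|X|\le X_0}e^{-jX^2/2}dX,$$

which approaches $\Omega/j^3$ for large $X_0$. In the subtracted terms we bound $e^{-\int V}$ by 1.

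*Pairs within the cycle.* The two half-lines are separated along the loop, on both sides, by durations of at least $1/2$. The heat kernels of these two gaps are bounded. The joint law of the two increment paths and their offset is therefore at most $C_j$ times the product of two Wiener measures and Lebesgue measure. These pairs cost at most $C_jX_0^3\,\Omega\alpha$.

*Pairs with another world line.* After integrating $x$ over all space, $1-e^{-I}$ depends only on the two increment paths. Over a duration $1/2$, the increments of a bridge of duration $j\ge1$ have a law bounded by $2^{3/2}$ times Wiener measure.

For the $n'=n-j$ other atoms, single out one world line and drop its interactions. There are two cases.

- It closes on itself. Its weight, summed over atoms, is at most $(Z_{n'-1}/Z_{n'})\,\Omega$ times the bridge law. Here we used Jensen's inequality in time and $\int e^{-V}=(2\pi)^{3/2}\Omega$.
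- It ends at the starting point of another atom. Its weight is at most $(Z_{n'-1}/Z_{n'})N$ times Wiener measure, because $\int\gamma_{n'-1}(y+u,y)\,dy\le N$ for every $u$. The subscript denotes the atom number.

These pairs therefore cost at most $C_j\,\Omega\alpha\,Z_{n'-1}/Z_{n'}$, and nothing if $n'=0$.

Let $C_0=2\sup N/\Omega$, and suppose that $Z_{n'-1}/Z_{n'}\le C_0$ for all $1\le n'<n$. Once $\alpha$ and $\omega$ are small, the term $j=1$ gives $nZ_n\ge\Omega Z_{n-1}/2$, so $Z_{n-1}/Z_n\le C_0$. By induction this holds for all $n\le N$. All the costs are then $o(\Omega)$, and (S1) follows.

Put $\theta=ze^\varepsilon$ and choose $j_0$ with $\sum_{j\le j_0}\theta^jj^{-3}>\mathcal N$. The numbers $y_n=\theta^nZ_n$ satisfy $y_n\ge(\theta/C_0)y_{n-1}$. By (S1), they also satisfy $y_n\ge\min_{1\le j\le j_0}y_{n-j}$ for $n\ge j_0$. Induction on $k$ gives $y_n\ge\min(1,\theta/C_0)^{j_0}y_{n-k}$, which is the first claim.

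By (S1), $Z_N$ is also at least the solution of the corresponding linear recursion:

$$Z_N\ \ge\sum_{\sum_{j\le j_0}jm_j=N}\ \prod_{j\le j_0}\frac{[(1-o(1))\,\Omega/j^4]^{m_j}}{m_j!}.$$

Keep one term, with $m_j=\lfloor\Omega z^j/j^4\rfloor$ for $j<j_0$. Place the remaining atoms in cycles of length $j_0$, except for fewer than $j_0$ that are added to $m_1$. Stirling's formula gives

$$\liminf\frac{\ln Z_N}\Omega\ \ge\ \sum_{j<j_0}\frac{z^j}{j^4}(1-j\ln z)-O\Big(\frac{\ln j_0}{j_0}\Big).$$

Let $j_0\to\infty$. Either $z=1$ or ${\rm Li}_3(z)=\mathcal N$, so the second claim follows. ∎

### Concentration in phase space: proof of Lemma 2

Let $\rho$ be the interacting Gibbs state. Let $\rho_\eta$ be the ideal grand-canonical state of fugacity $ze^{-\eta}$, with $0<\eta<1$. Its one-body matrix obeys $\gamma_\eta\le(H_1+\eta)^{-1}$.

Since ${\rm Tr}\,e^{-jH_1}\le\Omega/j^3$, we have ${\rm Tr}\,\gamma_\eta\le\zeta(3)\Omega$, and the logarithm of its partition function is at most $\Omega\,{\rm Li}_4(z)$. With $v\ge0$ and Lemma 1, the relative entropy satisfies

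$$S(\rho\|\rho_\eta)\le-\ln Z_N-N\ln z+\eta N+\Omega\,{\rm Li}_4(z)\le\eta N+o(N).$$

Put $\phi=\xi\cdot\omega x+r\cdot k$, and let $a$ be $\cos\phi-1$ or $\sin\phi$. Then $\|a\|\le2$ and $a^2\le\phi^2\le CH_1$. For $\hat A=\sum_{\rm atoms}a$, the ideal gas has the generating function

$$\ln{\rm Tr}\,\rho_\eta e^{\theta\hat A}=-{\rm Tr}\ln(1-\mathcal M),\qquad\mathcal M=\gamma_\eta^{1/2}(e^{\theta a}-1)\gamma_\eta^{1/2}.$$

For $|\theta|\le1$, the bound $a^2\le CH_1$ gives $\|(e^{\theta a}-1)\gamma_\eta^{1/2}\|\le C|\theta|$. It follows that

$$\|\mathcal M\|\le C|\theta|\eta^{-1/2},\qquad{\rm Tr}\,\mathcal M^2\le C\theta^2\Omega,\qquad{\rm Tr}\,\mathcal M\le\theta\bar A+C\theta^2\Omega,$$

where $\bar A={\rm Tr}\,\gamma_\eta a$ and $C$ does not depend on $\eta$.

Choose $\theta=c\sqrt\eta$ with $c$ so small that $\|\mathcal M\|\le1/2$ for both $\pm\theta$. Then $-\ln(1-\mathcal M)\le\mathcal M+\mathcal M^2$, and so ${\rm Tr}\,\rho_\eta e^{\theta|\hat A-\bar A|}\le2e^{C\theta^2\Omega}$. The entropy inequality ${\rm Tr}\,\rho O\le S(\rho\|\rho_\eta)+\ln{\rm Tr}\,\rho_\eta e^O$, with $O=\theta|\hat A-\bar A|$, yields

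$$\limsup\ \langle|\hat A-\bar A|\rangle/N\le C\sqrt\eta .$$

The oscillator states are Gaussian, so $\Omega^{-1}{\rm Tr}\,e^{-jH_1}e^{i\phi}\to j^{-3}e^{-(\xi^2+r^2)/2j}$. Thus, as $N\to\infty$ and then $\eta\to0$, the ratio $\bar A/N$ tends to $M(\xi,r)-1$ for the cosine and to 0 for the sine. In the state $\rho$ we have $|\hat A|\le2N$, so convergence in mean implies convergence in mean square. ∎

### Decay away from the trap centre: proof of Lemma 3

Let $Q_j$ be the kernel of $e^{-jH_1}$, and put $c_j=Z_{N-j}/Z_N$ and $J=\lfloor1/\max_i\omega_i\rfloor$. Note that $J$ is of order $\Omega^{1/3}$.

In the path integral, drop the interactions of the world line that starts at $x_1$. It ends either at an external point or at the starting point of another atom. In the second case, repeat the step, up to $J$ times. This gives

$$\gamma(x_1,y)\le\sum_{j\le J}c_jQ_j(x_1,y)+c_J\int Q_J(x_1,x')\gamma_{N-J}(x',y)\,dx',\tag{S2}$$

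$$\begin{aligned}\Gamma(x_1,x_2;y_1,y_2)\le{}&\sum_{j\le J}c_j\big[Q_j(x_1,y_1)\gamma_{N-j}(x_2,y_2)+Q_j(x_1,y_2)\gamma_{N-j}(x_2,y_1)\big]\\&+c_J\int Q_J(x_1,x')\,\Gamma_{N-J}(x',x_2;y_1,y_2)\,dx'.\end{aligned}\tag{S3}$$

For $j\le J$, Mehler's formula gives

$$Q_j(x,y)\le\mathsf g_j(x-y)\,e^{-j\varphi(x)-j\varphi(y)},\qquad\varphi(x)=|\omega x|^2/5 .$$

Here $\mathsf g_j\le1$ is a centred Gaussian probability density with variances $\sinh(j\omega_i)/\omega_i\le2j$.

Call $x$ *outer* if $|\omega x|>\delta/2$. If $z<1$, call every point outer. Lemma 1 with small $\varepsilon$ provides $\kappa>0$ such that, for outer $x$,

$$c_jQ_j(x,y)\le Ce^{-\kappa j}e^{-\varphi(x)/2}\,\mathsf g_j(x-y).\tag{S4}$$

For $u\in R$, at least one of $x$ and $x+u$ is outer. By Hermiticity we may assume that it is $x$, at the cost of a factor 2. For large $N$, also $|u|>\ell$ on $R$.

Insert (S3) and (S4) in the definition of $K$. In the first term of the sum, the integral of $\gamma_{N-j}$ over $r$ is at most $N$. In the second, its integral over $u$ is at most $N$. Each term therefore contributes at most

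$$CN\Omega\sum_je^{-\kappa j}\int_{|y|>\ell}\mathsf g_j(y)\,dy\ \le\ CN^2/\ell^2 .$$

In the same way, the sum in (S2) contributes at most $C/\ell^2$ to $\int_Rh$.

It remains to bound the last terms of (S2) and (S3). For the second, use $x_2,y_1,y_2$ as integration variables in place of $x,u,r$. By (S4), each of the two terms is at most $Ce^{-\kappa J}$ times the integral of $\gamma_{N-J}$ or $\Gamma_{N-J}$ over all its arguments.

Let $n$ be the density of the gas of $N-J$ atoms. One step of (S2), applied to that gas, gives

$$\int e^{\varphi}n\ \le\ C_0\Big(\int e^{-\varphi}+N\Big)\ \le\ C\Omega .$$

The Cauchy-Schwarz inequality, with weights $e^{\varphi}$ and $e^{(\varphi(x_1)+\varphi(x_2))/2}$, then yields

$$\int\gamma_{N-J}\le\Big(\int\sqrt n\Big)^2\le C\Omega^2,\qquad\int\Gamma_{N-J}\le\Big(\iint\sqrt{n_2}\Big)^2\le C\Omega^4 .$$

Since $\Omega^4e^{-\kappa J}\to0$, both terms vanish in the limit. ∎
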